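\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\usepackage{times}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Large\bf Level Sets of the Takagi Function: Finiteness by Induction}\\
\vspace{1.5\baselineskip}
(Claude. Autonomous unpublished manuscript)\\
\vspace{2\baselineskip}
{\bf ABSTRACT}
\end{center}
Almost every level set $L(y)$ of the Takagi function is finite, yet the mean
number of points in a level set is infinite. These results are due to Buczolich
and to Lagarias and Maddock. This paper gives a short proof starting from the
definition of the function. An induction on the partial sums of the defining
series, followed by Fatou's lemma, shows that
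$\int |L(y)|^p\,dy \le 1/(2^{1-p}-1)$ for $0<p<1$, while for $p=1$ the integral
diverges. The paper also gives a short proof of the theorem of Lagarias and
Maddock that the ordinates whose level sets have positive Hausdorff dimension
form a set of Hausdorff dimension $1$.

\section{Introduction}

Let $\phi(x):=\dist(x,\ZZ)$. Takagi's continuous nowhere differentiable
function \cite{Ta03} is
\begin{equation}\label{eq11}
\tau(x):=\sum_{j=0}^{\infty}\frac{\phi(2^jx)}{2^j}.
\end{equation}
Its values lie in $[0,\frac23]$, as one sees by grouping the terms in pairs and
using $\phi(x)+\frac12\phi(2x)\le\frac12$. This paper concerns the size of the
following sets.

\begin{defi}
{\em The {\em level set} of $\tau$ at the ordinate $y$ is
$$
L(y):=\{x\in[0,1]:~\tau(x)=y\}.
$$
Its number of points, possibly $+\infty$, is denoted $|L(y)|$.}
\end{defi}

Our object is to give simple, self-contained proofs of the theorems of Lagarias
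and Maddock \cite{LM11} on generic level sets. Those authors count a dyadic
rational twice, once for each binary expansion. This changes $|L(y)|$ at only
countably many levels, so the results below hold under either convention.

\subsection{Results}\label{sec11}

The main result treats level sets that are generic for Lebesgue measure.

\begin{theorem}\label{th12} {\em (Cardinality of generic level sets)}

(1) The level set $L(y)$ is finite for Lebesgue almost every $y$. More
precisely, for $0<p<1$,
\begin{equation}\label{eq12}
\int_0^{2/3}|L(y)|^p\,dy\;\le\; c_p:=\frac{1}{2^{1-p}-1}.
\end{equation}

(2) If $y$ is uniformly distributed on $[0,\frac23]$, then $|L(y)|$ has
infinite expectation:
$$
\int_0^{2/3}|L(y)|\,dy=+\infty.
$$
\end{theorem}

This is \cite[Theorem 1.2]{LM11} with the bound \eqref{eq12} added. It is
proved in Sect.~\ref{sec3}. The idea is to estimate the integral in
\eqref{eq12} for all the functions $\tau_n(x)+kx$ at once, where $\tau_n$ is a
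partial sum of \eqref{eq11} and $k\ge0$ is an integer. Cutting such a graph in
half gives two graphs of the same kind, with $k$ replaced by $k+1$ and $k-1$,
and a bound of the form $k+c$ survives this averaging. At $k=0$ the two halves
are mirror images. They double the number of solutions, but this costs only a
factor $2^p<2$, and the saving closes the induction.

Almost everywhere finiteness was discovered by Buczolich \cite{Bu08}, in a
study of the regular and irregular parts of the graph of $\tau$. The proof in
\cite{LM11} uses the local level sets and the singular function of \cite{LM12}.
The simplest earlier proof we know of is that of Allaart
\cite[Sect.~3]{Al12}, \cite{Al13}. It decomposes the graph into small copies of
itself, called humps, and shows that $\tau$ is monotone on the part of
$[0,\frac12]$ outside the humps. It then matches each hump with a ``leading''
hump at the same height, and deduces that a level meeting finitely many leading
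humps has a finite level set. Finally it counts leading humps by Catalan
numbers and applies the Borel--Cantelli lemma. Our proof of part (1) needs none
of these steps. It uses only the recursion defining $\tau_n$ and the symmetry
$\tau_n(1-x)=\tau_n(x)$.

For part (2) we claim no new idea. Allaart \cite{Al13} observed that it follows
from Banach's theorem \cite{Ba25} that $\int|L(y)|\,dy$ is the total variation
of $\tau$. Only the easy inequality in that theorem is needed, and we prove it
directly.

\medskip
The second result, which is \cite[Theorems 1.4 and 1.5]{LM11}, treats
genericity in the sense of Hausdorff dimension $\dim_H$.

\begin{theorem}\label{th13} {\em (Level sets of positive dimension)}
Each of the sets
\begin{align*}
\Gamma_H^{abs}&:=\{x\in[0,1]:~\dim_H L(\tau(x))>0\},\\
\Gamma_H^{ord}&:=\{y\in[0,\tfrac23]:~\dim_H L(y)>0\}
\end{align*}
has Hausdorff dimension $1$.
\end{theorem}

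Theorem \ref{th13} is proved in Sect.~\ref{sec4}, independently of
Theorem~\ref{th12}. The Cantor sets we use are those of \cite{LM11}. In place
of the bi-Lipschitz estimate proved there, we note that on these sets $\tau$ is
an injective substitution of digits in base $4^r$. The proof also bounds the
dimension spectrum $f_\tau(\alpha):=\dim_H\{y:\dim_H L(y)\ge\alpha\}$, giving
\begin{equation}\label{eq13}
f_\tau\Big(\frac1{2r}\Big)\ge 1-\frac{3\log_2 r}{4r}-O\Big(\frac1r\Big)
\qquad\mbox{for integers } r\to\infty.
\end{equation}

\subsection{Discussion}\label{sec12}

The work closest in technique to Sect.~\ref{sec3} is that of Jiang, Ying and
Zhang \cite[Sect.~4]{JYZ26}, who compute the mean number of local level sets of
the Takagi--van der Waerden functions. They too add a linear term of integer
slope, and prove by induction a bound that is affine in the slope. Their
recursion counts equivalence classes of words, which they relate to local level
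sets by a coding argument. The new point here is that an exponent $p<1$ allows
such an induction to count the points themselves, so that no equivalence
relation is needed.

The passage from $\tau_n$ to $\tau$ uses a classical semicontinuity property of
multiplicity functions (see for example \cite{Wa23}), which we prove in
Lemma~\ref{le21}. Almost everywhere finiteness has been extended to other bases
by Allaart \cite{Al14} and Zhu \cite{Zh26}. Both papers also estimate the
measure of the set of levels having many points, so our claim of novelty
concerns the method of proof and not the existence of quantitative bounds.

\section{Preliminaries: Partial Sums and Counting Functions}\label{sec2}

A {\em dyadic interval of order $n$} is a closed interval
$[\frac{i}{2^n},\frac{i+1}{2^n}]\subset[0,1]$ with $i\in\ZZ$.

\subsection{Partial sums}\label{sec21}

Put $\tau_n(x):=\sum_{j=0}^{n-1}2^{-j}\phi(2^jx)$, with $\tau_0=0$. These
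functions have period $1$, converge uniformly to $\tau$, and satisfy
\begin{equation}\label{eq21}
\tau_{n+1}(x)=\phi(x)+\tfrac12\tau_n(2x),\qquad \tau_n(1-x)=\tau_n(x).
\end{equation}

On a dyadic interval $I$ of order $n$, the $n$ summands of $\tau_n$ are affine,
with slopes $\epsilon_1,\dots,\epsilon_n\in\{\pm1\}$. Here $\epsilon_j=+1$
exactly when the $j$-th binary digit is $0$ on the interior of $I$. Thus each
sign sequence belongs to exactly one $I$. For $j\le n$ the slope of $\tau_j$ on
$I$ is
$$
D_j(I):=\epsilon_1+\cdots+\epsilon_j.
$$
The later terms of \eqref{eq11} vanish at the endpoints of $I=[u,v]$, so
\begin{equation}\label{eq22}
\tau(v)-\tau(u)=2^{-n}D_n(I).
\end{equation}

\subsection{Counting functions}\label{sec22}

For a continuous function $f$ on $[0,1]$, let $N_f(y)\le+\infty$ be the number
of solutions of $f(x)=y$ in $[0,1]$. In particular $N_\tau(y)=|L(y)|$. The
function $N_f$ is Borel measurable, since $\{y:N_f(y)\ge m\}$ is the countable
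union of the compact sets $f(I_1)\cap\cdots\cap f(I_m)$, taken over pairwise
disjoint dyadic intervals $I_1,\dots,I_m$.

\begin{lemma}\label{le21} {\em (Semicontinuity)}
If continuous functions $f_n$ converge uniformly to $f$ on $[0,1]$, then
$N_f(y)\le\liminf_{n\to\infty}N_{f_n}(y)$ for all but countably many $y$.
\end{lemma}

\paragraph{Proof.}
Exclude the countably many $y$ that are the maximum or minimum of $f$ on some
dyadic interval. Given $m$ distinct solutions of $f(x)=y$, enclose them in $m$
pairwise disjoint dyadic intervals. On each of these $f$ takes a value above
$y$ and a value below $y$. So does $f_n$ for all large $n$, and then
$N_{f_n}(y)\ge m$ by the intermediate value theorem. $~~~\Box$

\section{Cardinality of Level Sets}\label{sec3}

\paragraph{Proof of Theorem \ref{th12}.}
(1) Fix $0<p<1$. For integers $n,k\ge0$ let $N_{n,k}(y)$ be the number of
solutions in $[0,1]$ of $\tau_n(x)+kx=y$, and put
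$$
M_n(k):=\int_{\RR}N_{n,k}(y)^p\,dy.
$$

\paragraph{Claim.} {\em $M_n(k)\le k+c_p$ for all $n,k\ge0$.}\medskip

We use induction on $n$. Since $\tau_0=0$, we have $M_0(k)=k$. For the
inductive step, \eqref{eq21} gives, for $0\le t\le1$,
$$
2\big(\tau_{n+1}(x)+kx\big)=
\begin{cases}
\tau_n(t)+(k+1)t & \mbox{if } x=\frac t2,\\[2pt]
\tau_n(t)+(k-1)t+k+1 & \mbox{if } x=\frac{1+t}2.
\end{cases}
$$
If $k\ge1$, it follows that
$$
N_{n+1,k}(y)\le N_{n,k+1}(2y)+N_{n,k-1}(2y-k-1).
$$
Using $(u+v)^p\le u^p+v^p$ and integrating, we get
$$
M_{n+1}(k)\le\tfrac12M_n(k+1)+\tfrac12M_n(k-1)\le k+c_p.
$$
If $k=0$, the symmetry in \eqref{eq21} shows that the two halves of $[0,1]$
contain equally many solutions. Hence $N_{n+1,0}(y)\le2N_{n,1}(2y)$, and
$$
M_{n+1}(0)\le2^{p-1}M_n(1)\le2^{p-1}(1+c_p)=c_p.
$$
This proves the Claim.

Lemma \ref{le21} and Fatou's lemma now give
$$
\int_{\RR}|L(y)|^p\,dy\le\liminf_{n\to\infty}M_n(0)\le c_p.
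$$
In particular $|L(y)|<\infty$ for almost every $y$.

\medskip
(2) If $I=[u,v]$ is a dyadic interval of order $n$, then $\tau$ takes every
value strictly between $\tau(u)$ and $\tau(v)$ in the interior of $I$. These
interiors are disjoint, so \eqref{eq22} gives
$$
\int_0^{2/3}|L(y)|\,dy\;\ge\;\sum_I 2^{-n}|D_n(I)|
\;=\;{\mathbb E}\,|\epsilon_1+\cdots+\epsilon_n|,
$$
where the $\epsilon_j$ are independent uniform signs. By the central limit
theorem the probability that $|\epsilon_1+\cdots+\epsilon_n|\ge\sqrt n$ has a
positive limit. The right side therefore tends to $+\infty$ with $n$.
$~~~\Box$

\section{Level Sets of Positive Hausdorff Dimension}\label{sec4}

\subsection{The Takagi function as a digit substitution}\label{sec41}

Call a dyadic interval $I$ of order $n\ge1$ {\em positive} if $D_j(I)>0$ for
$1\le j\le n$. Fix an integer $r\ge1$ and put $b:=4^r$. Let $A$ be the set of
digits $a\in\{0,\dots,b-1\}$ for which the interval
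$I=[\frac ab,\frac{a+1}b]$ satisfies
$$
D_j(I)>0\quad(1\le j<2r),\qquad D_{2r}(I)=0.
$$
The standard count of first-return paths \cite[Chap.~III]{Fe68} gives
$|A|=\frac1r\binom{2r-2}{r-1}$, so by Stirling's formula
\begin{equation}\label{eq41}
s_r:=\frac{\log|A|}{\log b}=1-\frac{3\log_2r}{4r}+O\Big(\frac1r\Big).
\end{equation}
For $a\in A$ put
$$
a^*:=b-1-a,\qquad
h(a):=b\,\tau\Big(\frac ab\Big)=\sum_{j=1}^{2r}\dist(a,2^j\ZZ).
$$
Then $a^*\ne a$ because $b$ is even, and $h(a)\in\{0,\dots,b-1\}$ because
$0\le\tau<1$.

Part (1) of the next lemma is a finite version of the monotonicity argument in
\cite[Sect.~3]{Al12}. The integrality of $h$ plays the same role as in
Allaart's proof of \cite[Theorem 7.1]{LM11}.

\begin{lemma}\label{le41} {\em (Digit substitution)}

(1) The map $h$ is injective on $A$.

(2) If $a_i\in A$ and $d_i\in\{a_i,a_i^*\}$ for all $i\ge1$, then
$$
\tau\Big(\sum_{i=1}^\infty\frac{d_i}{b^i}\Big)
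=\sum_{i=1}^\infty\frac{h(a_i)}{b^i}.
$$
\end{lemma}

\paragraph{Proof.}
(1) To a positive interval $I=[u,v]$ of order $n$ attach
$J(I):=(\tau(u),\tau(v)]$, which is nonempty by \eqref{eq22}. On the two halves
of $I$ the slopes $D_n(I)\pm1$ of $\tau_{n+1}$ are nonnegative, so the midpoint
$w$ satisfies $\tau(u)\le\tau(w)\le\tau(v)$. Thus the sets attached to the
positive halves of $I$ are disjoint subsets of $J(I)$. The only positive
interval of order $1$ is $[0,\frac12]$. By induction, distinct positive
intervals of the same order have disjoint sets $J(I)$.

For $a\in A$, the interval $[\frac ab,\frac{a+1}b]$ is the right half of a
positive interval $I_a$ of order $2r-1$. By \eqref{eq22} we have
$\tau(\frac ab)=\tau(\frac{a+1}b)\in J(I_a)$. Distinct digits $a$ give distinct
intervals $I_a$, and hence distinct values $h(a)$.

(2) For $a\in A$ the function $\tau_{2r}$ equals $h(a)/b$ throughout
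$[\frac ab,\frac{a+1}b]$, and by symmetry also throughout
$[\frac{a^*}b,\frac{a^*+1}b]$. Since $\tau(x)=\tau_{2r}(x)+\tau(bx)/b$, we get
$$
\tau\Big(\frac{d+t}b\Big)=\frac{h(a)+\tau(t)}b
\qquad\mbox{for } d\in\{a,a^*\},~0\le t\le1.
$$
Iterating this identity gives (2), because $\tau$ is bounded. $~~~\Box$

\subsection{Dimension estimates}\label{sec42}

We use the {\em mass distribution principle} \cite[Sect.~4.1]{Fa03}: if a Borel
probability measure $\mu$ is carried by a compact set $K\subset\RR$, and
$\mu(U)\le C\ell^s$ for every interval $U$ of length $0<\ell<1$, then
$\dim_HK\ge s$. It has the following standard consequence.

\begin{lemma}\label{le42} {\em (Restricted digits)}
If $B_1,B_2,\ldots\subset\{0,\dots,b-1\}$ each have $m\ge1$ elements, then
$\{\sum_{i\ge1}d_ib^{-i}:d_i\in B_i\}$ has Hausdorff dimension at least
$s:=\log m/\log b$.
\end{lemma}

\paragraph{Proof.}
Choose the $d_i\in B_i$ independently and uniformly, and let $\mu$ be the
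distribution of $\sum d_ib^{-i}$. An interval $U$ of length
$\ell\in[b^{-n-1},b^{-n})$ meets at most two of the intervals
$[jb^{-n},(j+1)b^{-n}]$. Hence
$\mu(U)\le2m^{-n}=2b^{-ns}\le2b^s\ell^s$. $~~~\Box$

\paragraph{Proof of Theorem \ref{th13}.}
Let
$$
X_r:=\Big\{\sum_{i\ge1}a_ib^{-i}:~a_i\in A\Big\},\qquad
Y_r:=\Big\{\sum_{i\ge1}h(a_i)b^{-i}:~a_i\in A\Big\}.
$$
By Lemma \ref{le41}(1) and Lemma \ref{le42}, both sets have dimension at least
$s_r$. By Lemma \ref{le41}(2) we have $\tau(X_r)=Y_r$, and the level set of
$y=\sum h(a_i)b^{-i}$ contains every number $\sum d_ib^{-i}$ with
$d_i\in\{a_i,a_i^*\}$. Lemma \ref{le42} with $m=2$ then gives
$$
\dim_HL(y)\ge\frac1{2r}\qquad\mbox{for all } y\in Y_r.
$$
Thus $X_r\subset\Gamma_H^{abs}$ and $Y_r\subset\Gamma_H^{ord}$. Since $s_r\to1$
by \eqref{eq41}, the theorem follows. We have also shown
$f_\tau(\frac1{2r})\ge s_r$, which gives \eqref{eq13}. $~~~\Box$

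\end{document}
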